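\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\Ha}{\widehat{\mathscr H}}
\newcommand{\Sym}{\mathfrak S}
\renewcommand{\O}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\renewcommand{\t}{\mathfrak t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\swapnumbers
\numberwithin{equation}{section}
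\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}

\title[Decomposition numbers of cyclotomic Hecke algebras]
{Decomposition numbers of cyclotomic Hecke algebras of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed formula for the decomposition numbers of the cyclotomic Hecke algebras of type $G(r,p,n)$ in characteristic zero, for all values of the parameters. It expresses them through the decomposition numbers of Ariki--Koike algebras of type $G(r/m,1,n/m)$ with parameter $q^m$, where $m\mid p$. In positive characteristic coprime to $p$, the formula holds for all $r$ and $n$ if and only if the order of $q$ is infinite, prime or coprime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Ariki's theorem~\cite{Ariki:can} computes the decomposition numbers of the Hecke algebras of type $G(r,1,n)$, in characteristic zero, from canonical bases. The Hecke algebras of the other imprimitive reflection groups $G(r,p,n)$ are fixed point subalgebras of these, so Clifford theory gives many of their decomposition numbers too. It does not give them all. When a Specht module and a simple module both split on restriction, it does not say how the pieces of one are distributed among the pieces of the other. This paper solves that problem.

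Hu and Mathas~\cite[Theorem~B]{HM1} reduced the computation of the decomposition matrix to these \emph{splittable} decomposition numbers. In \cite{HM2}, extending Hu's work in type $D$~\cite{Hu:D}, they computed the splittable numbers for \emph{$(\eps,q)$-separated} parameters: exactly in characteristic zero, and modulo the characteristic otherwise. For large $n$, separation forces the order of $q$ to be infinite or coprime to $p$. Without this hypothesis the simple modules have been classified and counted~\cite{Geck,GJ,Hu:crystal,Hu:number}, the algebras are known to be graded and skew cellular~\cite{Rostam,HMR}, and the associated categories $\O$ are Koszul~\cite{LW}. To our knowledge, no formula for the splittable numbers was available, even in type $D_n$ at a root of unity of even order.

To state our results, fix integers $r=pt$ and $n\ge3$, an algebraically closed field $K$ whose characteristic does not divide $p$, and $q,Q_1,\dots,Q_t\in K^\times$. Let $e$ be the multiplicative order of $q$, and let $\mu_m$ be the group of $m$th roots of unity. Let $\HH_{r,n}$ be the Ariki--Koike algebra with Hecke parameter $q$ and cyclotomic parameters $\eta Q_s$, for $1\le s\le t$ and $\eta\in\mu_p$. Its Specht modules $S(\blam)$ are indexed by the multipartitions $\blam=(\lambda^{(s,\eta)})$ of $n$. The group $\mu_p$ acts on $\HH_{r,n}$ by rescaling the generator $T_0$, and the fixed point subalgebra is the Hecke algebra $\HH_{r,p,n}$ of type $G(r,p,n)$.

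The group $\mu_p$ also permutes the simple $\HH_{r,n}$-modules $D$, by twisting, and the multipartitions $\blam$, through the index $\eta$. Let $p_D$ and $p_\blam$ be the orders of the stabilizers, and write $\bnu\sim\blam$ if $\bnu$ is in the orbit of $\blam$. On restriction to $\HH_{r,p,n}$, the module $D$ splits into simple modules $D_j$, for $j\in\Z/p_D\Z$, and the generic Specht module splits into simple modules $S(\blam)_i$, for $i\in\Z/p_\blam\Z$. The labelling is fixed in Section~4. Every decomposition number of $\HH_{r,p,n}$ has the form $[S(\blam)_i:D_j]$.

If $m$ divides $p$ and $n$, let $\HH^{[m]}$ be the Ariki--Koike algebra of type $G(r/m,1,n/m)$ with Hecke parameter $q^m$ and cyclotomic parameters $\eta Q_s^m$, for $\eta\in\mu_{p/m}$. If $m\mid p_\blam$, let $\blam^{[m]}$ be the multipartition of $n/m$ whose component $(s,\eta^m)$ is $\lambda^{(s,\eta)}$. If $m\mid p_D$ then folding the crystal graph attaches to $D$ a simple $\HH^{[m]}$-module $D^{[m]}$; see Proposition~\ref{crystal}, or Section~4 if $q=1$. Finally, let $c_m(k)$ be the Ramanujan sum, that is, the sum of the $k$th powers of the primitive complex $m$th roots of unity.

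Our first main result places no condition on the parameters.

\begin{Theorem}\label{A}
Suppose that $K$ has characteristic zero. Then, for all $\blam$, $D$, $i$ and $j$,
\begin{equation}\tag{$\star$}\label{star}
[S(\blam)_i:D_j]=\frac1{p_D}\sum_{m\mid\gcd(p_\blam,p_D)}c_m(i-j)
\sum_{\bnu\sim\blam}[S(\bnu^{[m]}):D^{[m]}].
\end{equation}
\end{Theorem}

The numbers on the right are given by Ariki's theorem, or by the Littlewood--Richardson rule if $q=1$. For example, in type $D_{2k}$ the splittable decomposition numbers are
$$[S(\lambda,\lambda)_i:D_j]=\tfrac12\Big([S(\lambda,\lambda):D]+(-1)^{i-j}[S(\lambda):D^{[2]}]\Big),$$
where the last term is a decomposition number of the Hecke algebra of $\Sym_k$ with parameter $q^2$.

Both sides of \eqref{star} make sense in positive characteristic, and it is natural to ask whether they are still equal. The next two theorems answer this for every $K$, $p$ and $q$.

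\begin{Theorem}\label{B}
Suppose that $e$ is prime, or that $q^k\notin\mu_p\setminus\{1\}$ for $1\le k\le n/2$. Then \eqref{star} holds, as an equality of integers, in every characteristic not dividing $p$.
\end{Theorem}

The second condition holds if $e$ is infinite or coprime to $p$. It also holds for $(\eps,q)$-separated parameters, so Theorem~\ref{B} determines the numbers that \cite[Theorem~D]{HM2} gives only modulo the characteristic.

\begin{Theorem}\label{C}
Suppose that $K$ has positive characteristic and that $e$ is finite, but neither prime nor coprime to $p$. Let $r=p$. Then there exist $n$, $\blam$ and $D$ for which the right hand side of \eqref{star} is not an integer.
\end{Theorem}

Thus, in type $D_n$ and odd characteristic, \eqref{star} fails for some $n$ precisely when $e$ is even and $e\ge4$. We do not offer a replacement formula in the cases covered by Theorem~\ref{C}.

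The proofs draw on several earlier ideas. Twining characters, for Schur algebras, were used in \cite{HM2}, and the parameter $q^2$ is familiar from the split characters of type $D$ \cite[\S10.4]{GP}. Hu~\cite{Hu:crystal,Hu:number} used folded crystals to count simple modules. Theorem~\ref{simples} is a form of Lusztig's folding of canonical bases~\cite{Lusztig}, which McNamara~\cite{McN} developed for quiver Hecke algebras; our proof uses a matrix factorization of the kind found in \cite{Antor,SZ}. The detection of torsion by Euler classes comes from \cite{JMW,Williamson}.

In Section~2 we define twining characters and compute them for Specht modules. Section~3 computes them for simple modules. Theorems~\ref{A} and~\ref{B} are deduced in Section~4, and Theorem~\ref{C} is proved in Section~5.

\section{Twining characters of Specht modules}

In this section we fix our notation and show that the twining character of $S(\blam)$ is the character of $S(\blam^{[m]})$. Modules are finite dimensional left modules.

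Let $\Ha_n(q)$ be the affine Hecke algebra of $GL_n$, with generators $T_1,\dots,T_{n-1}$ and $X_1^{\pm1},\dots,X_n^{\pm1}$ normalized by $(T_j-q)(T_j+1)=0$ and $T_jX_jT_j=qX_{j+1}$. Then $\HH_{r,n}$ is the quotient by $\prod_s(X_1^p-Q_s^p)$, and $T_0=X_1$. An element $\zeta\in\mu_p$ acts by the automorphism $\sigma_\zeta$ with $\sigma_\zeta(X_j)=\zeta X_j$ and $\sigma_\zeta(T_j)=T_j$.

Fix a discrete valuation ring $\O$ of characteristic zero which contains the $p$th roots of unity, with residue field $K$ and fraction field $F$. Choose lifts $\hat q,\hat Q_s\in\O^\times$ of the parameters, with the $\hat Q_s$ distinct modulo $\mu_p\hat q^{\Z}$. We take $\hat q=1$ if $q=1$, and $\hat q$ of infinite order otherwise. The Hecke algebras over $F$ are split semisimple, and the resulting decomposition matrices are the usual ones. We identify the groups $\mu_p$ in $K$ and in $\O$. The \textbf{trace} of a $K$-linear operator of order dividing $p$ always means its Brauer trace: the sum of its eigenvalues, taken in $\Z[\mu_p]\subset\O$.

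\emph{In Sections 2 and 3 we assume that $q\ne1$.}

A \textbf{word} is a sequence $\ba=(a_1,\dots,a_n)$ of \textbf{letters} $a_j\in K^\times$. Its \textbf{content} is the formal sum $\sum_j\alpha_{a_j}$. If $M$ is an $\Ha_n(q)$-module, let $M_\ba$ be the generalized eigenspace of $(X_1,\dots,X_n)$ with eigenvalues $\ba$, and put $\ch M=\sum_\ba(\dim M_\ba)\,\ba$. We say that $\ba$ \textbf{occurs} in $M$ if $M_\ba\ne0$. All words occurring in a simple module have the same content, and the characters of the simple modules are linearly independent (see (K3) below).

The normalized intertwiners
$$\phi_j=(X_{j+1}-qX_j)^{-1}\big((X_{j+1}-X_j)T_j-(q-1)X_{j+1}\big)$$
satisfy the Coxeter relations of $\Sym_n$ and are fixed by every $\sigma_\zeta$. Call two letters $a$ and $b$ \textbf{unlinked} if $a/b\notin\{1,q,q^{-1}\}$. If $a_j$ and $a_{j+1}$ are unlinked then $\phi_j$ is an isomorphism $M_\ba\to M_{s_j\ba}$. Call two words \textbf{equivalent} if they differ by a sequence of such interchanges. These interchanges preserve the order of equal letters, so the resulting isomorphism does not depend on the sequence chosen. We use it to identify the eigenspaces of equivalent words.

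Suppose that $m\mid p$. A \textbf{$\mu_m$-structure} on $M$ is a linear action $\zeta\mapsto A_\zeta$ of $\mu_m$ such that $A_\zeta h=\sigma_\zeta(h)A_\zeta$ for all $h\in\Ha_n(q)$. Then $A_\zeta M_\ba=M_{\zeta^{-1}\ba}$, and $A_\zeta$ commutes with the $\phi_j$.

Suppose also that $q^m\ne1$, so that the $m$th roots of any letter are pairwise unlinked. The \textbf{lift} $\tilde\bi$ of a word $\bi$ of length $n/m$ is obtained by replacing each letter by the list of its $m$th roots. It is well defined up to equivalence, and $\zeta^{-1}\tilde\bi$ is equivalent to $\tilde\bi$. Hence the $A_\zeta$ define an action of $\mu_m$ on $M_{\tilde\bi}$.

\begin{dfn}
Suppose that $q^m\neq1$, that $M$ has a $\mu_m$-structure and that $\zeta$ has order $m$. The \textbf{twining character} of $M$ is
$$\ch_\zeta M=\sum_{\bi}\tr(A_\zeta,M_{\tilde\bi})\,\bi .$$
\end{dfn}

We recall the seminormal form~\cite{AK}. Give the node in row $x$ and column $y$ of the component $(s,\eta)$ the value $\eta\hat Q_s\hat q^{\,y-x}$; its \textbf{residue} is the image of this value in $K$. The module $S^F(\blam)$ has a basis $\{v_\t\}$ indexed by the standard $\blam$-tableaux. If the nodes containing $j$ and $j+1$ in $\t$ have values $a$ and $b$ then
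$$X_jv_\t=av_\t,\qquad T_jv_\t=\frac{(\hat q-1)b}{b-a}\,v_\t+\frac{a-\hat qb}{a-b}\,v_{s_j\t},$$
where $v_{s_j\t}=0$ if $s_j\t$ is not standard. In particular, $\phi_jv_\t=v_{s_j\t}$ if $s_j\t$ is standard. The character of $S(\blam)$ is the sum of the residue sequences of the standard $\blam$-tableaux.

Let $\zeta\t$ be the tableau obtained by moving each component $(s,\eta)$ of $\t$ to $(s,\zeta\eta)$. The coefficients in $T_jv_\t$ depend only on $a/b$. Therefore
\begin{equation}\label{Aspecht}
A_\zeta v_\t=v_{\zeta^{-1}\t}
\end{equation}
defines a $\mu_p$-structure on $\bigoplus_{\bnu\sim\blam}S^F(\bnu)$, and a $\mu_{p_\blam}$-structure on each summand. Only composition factors matter in this paper, so we take $S(\blam)$ to be the reduction of an $\O$-lattice which is stable under the Hecke algebra and under $\mu_{p_\blam}$.

\begin{prop}\label{specht}
Suppose that $\zeta$ has order $m$, where $m\mid p_\blam$ and $q^m\ne1$. Then $\ch_\zeta S(\blam)=\ch S(\blam^{[m]})$.
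\end{prop}

\begin{proof}
The decomposition by residue sequences is defined over $\O$, and so are the maps $\phi_j$ for unlinked residues. Hence the coefficient of $\bi$ in $\ch_\zeta S(\blam)$ is a trace on the $F$-span of the $v_\t$ with residue sequence $\tilde\bi$. Divide $1,\dots,n$ into consecutive blocks of size $m$. The operator in question sends $v_\t$ to $v_{w\zeta^{-1}\t}$, where $w$ permutes each block cyclically and takes $\zeta^{-1}\tilde\bi$ to $\tilde\bi$. It fixes $v_\t$ if and only if each block occupies a $\mu_m$-orbit of nodes in $\t$. Collapsing the blocks is a bijection from these tableaux to the standard $\blam^{[m]}$-tableaux with residue sequence $\bi$.
\end{proof}

\section{Twining characters of simple modules}

In this section we prove the analogue of Proposition~\ref{specht} for simple modules. We start by recalling what we need about quiver Hecke algebras.

Let $\Gamma_q$ be the quiver with vertex set $K^\times$ and arrows $qa\to a$. Let $R_\beta$ be its quiver Hecke algebra of content $\beta$, with the usual homogeneous generators $e(\ba)$, $y_j$ and $\psi_j$. We write $v$ for the grading variable.

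\smallskip\noindent(K1) \cite{BK,Rouquier}. The $\Ha_n(q)$-modules of content $\beta$ are the same as the $R_\beta$-modules on which the $y_j$ are nilpotent. Here $e(\ba)$ is the projection onto $M_\ba$, and on $M_\ba$ we have $y_j=a_j^{-1}X_j-1$ and
$$\psi_j=\begin{cases}(y_j-y_{j+1})^{-1}(\phi_j-1),&\text{if }a_j=a_{j+1},\\
(y_j-y_{j+1})\phi_j,&\text{if }a_j=qa_{j+1},\\ \phi_j,&\text{otherwise.}\end{cases}$$
The poles in these expressions cancel. The formulas show that every $A_\zeta$ commutes with the $y_j$ and $\psi_j$; compare \cite{Rostam}.

\smallskip\noindent(K2) \cite[\S3.2]{KL}. Each simple module has a unique grading for which it is self-dual with respect to the anti-involution fixing the generators. We always use this grading.

\smallskip
Let $\tilde e_a$, $\tilde f_a$ and $\eps_a$ be the usual crystal data on simple modules. Thus $\eps_a(L)$ is the largest $k$ such that a word ending in $a^k$ occurs in $L$. A \textbf{divided word} $\bj=a_1^{(k_1)}\cdots a_l^{(k_l)}$ is the word $a_1^{k_1}\cdots a_l^{k_l}$ together with this factorization. We put $\langle M,\bj\rangle=\dim M_\bj/\prod_uk_u!$, which is an integer. The lift of a divided word replaces $a^{(k)}$ by the product of the $b^{(k)}$ with $b^m=a$.

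Fix a sequence $b_1,b_2,\dots$ in which each letter of $\beta$ appears infinitely often. For a simple module $L$ of content $\beta$, put $k_1=\eps_{b_1}(L)$, $k_2=\eps_{b_2}(\tilde e_{b_1}^{k_1}L)$, and so on. Then $\bh_L=\cdots b_2^{(k_2)}b_1^{(k_1)}$ is an \textbf{extremal word} of $L$.

\smallskip\noindent(K3) \cite[\S3.2]{KL}, \cite[\S2]{Kleshchev}. The word $\bh_L$ determines $L$. The space $L_{\bh_L}$ is the tensor product of the simple modules of the nil-Hecke algebras of ranks $k_1,k_2,\dots$, so its graded dimension is $\prod_u[k_u]_v!$ and $\langle L,\bh_L\rangle=1$. If $\bh_{L'}$ occurs in $L$ then the sequence $(k_u)$ of $L'$ is lexicographically at most that of $L$.

\smallskip\noindent(K4) \cite{LV}. The simple modules form the crystal $B(\infty)$ of the Kac--Moody algebra of $\Gamma_q$. Those that factor through the Ariki--Koike algebras with cyclotomic parameters $u_1,\dots,u_l$ form the crystal $B(\Lambda)$, where $\Lambda=\sum_i\Lambda_{u_i}$. A module of content $\beta$ has weight $\Lambda-\beta$ in $B(\Lambda)$.

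\smallskip\noindent(K5) \cite{VV,Rouquier}. Suppose that $K$ has characteristic zero, and let $P_L$ be the graded projective cover of $L$. Then $\Hom(P_L,P_{L'})$ has graded dimension in $\delta_{LL'}+v\Z[[v]]$.

\begin{lem}\label{nofix}
If $D$ is a $\mu_m$-stable simple $\Ha_n(q)$-module, with $n>0$, then $q^m\ne1$.
\end{lem}

\begin{proof}
Otherwise $D$ is stable under $\sigma_q$, which rotates each cycle of $\Gamma_q$ by one step. By \cite{LTV}, the crystal $B(\infty)$ of a cyclic quiver is the set of aperiodic multisegments, and the crystal operators are compatible with rotating the segments. A non-empty multisegment which is invariant under rotation by one step is not aperiodic.
\end{proof}

If $q^m\ne1$ then $\mu_m$ acts freely on $\Gamma_q$, no arrow joins two vertices of an orbit, and the quotient map is the covering $\Gamma_q\to\Gamma_{q^m}$ given by $a\mapsto a^m$. In view of (K4), the description of the fixed points of a diagram automorphism on $B(\infty)$ and $B(\Lambda)$ takes the following form.

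\begin{prop}[\protect{\cite[\S14.4]{Lusztig}, \cite{NS1,NS2}}]\label{crystal}
Suppose that $q^m\ne1$. There is a unique family of bijections $D\mapsto D^{[m]}$, from the $\mu_m$-stable simple $\Ha_{mk}(q)$-modules to the simple $\Ha_k(q^m)$-modules, for $k\ge0$, such that
$$\Big(\prod_{a^m=b}\tilde f_a\,D\Big)^{[m]}=\tilde f_b\,D^{[m]}\qquad\text{and}\qquad\eps_a(D)=\eps_{a^m}(D^{[m]}).$$
If $\Lambda=\sum_i\sum_{a^m=b_i}\Lambda_a$ and $\bar\Lambda=\sum_i\Lambda_{b_i}$, then $D\in B(\Lambda)$ if and only if $D^{[m]}\in B(\bar\Lambda)$.
\end{prop}

In particular, $D\mapsto D^{[m]}$ is a bijection from the simple $\HH_{r,n}$-modules with $m\mid p_D$ to the simple $\HH^{[m]}$-modules. Moreover, the lift of an extremal word of $D^{[m]}$ is an extremal word of $D$.

\begin{lem}\label{normal}
Let $D$ be a $\mu_d$-stable simple module, where $d\mid p$, and let $\bh$ be an extremal word of $D^{[d]}$. Then $D$ has a $\mu_d$-structure which acts on $D_{\tilde\bh}$ by permuting the tensor factors in {\upshape(K3)}. For this structure, $\ch_\zeta D$ has a positive integer among its coefficients, for every $\zeta\in\mu_d$.
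\end{lem}

\begin{proof}
Some $\mu_d$-structure exists because $\mu_d$ is cyclic and $K$ is algebraically closed. It permutes the nil-Hecke algebras acting on $D_{\tilde\bh}$. By Schur's lemma it differs on $D_{\tilde\bh}$ from the permutation action by a character of $\mu_d$, and we divide by this character. If $\zeta$ has order $m$ then $\tilde\bh$ is also equivalent to a lift for $\mu_m$, and $\tr(A_\zeta,D_{\tilde\bh})=(\prod_uk_u!)^{d/m}$.
\end{proof}

We give each simple module $D$ the $\mu_{p_D}$-structure of Lemma~\ref{normal}.

\begin{thm}\label{simples}
Suppose that the hypotheses of Theorem~\ref{A} or of Theorem~\ref{B} hold. Let $D$ be a simple $\Ha_n(q)$-module, and let $\zeta$ have order $m$, where $m\mid p_D$. Then $\ch_\zeta D=\ch D^{[m]}$.
\end{thm}

\begin{proof}
We may assume that $m>1$. Let $\beta$ and $\bar\beta$ be the contents of $D$ and $D^{[m]}$. It is enough to prove the identity for \emph{some} $\mu_m$-structure on $D$. Indeed, it then holds for the chosen structure up to a root of unity, and this root is $1$ by Lemma~\ref{normal}.

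\smallskip\noindent\emph{Case 1: the hypotheses of Theorem~\ref{B} hold.}
We claim that the covering $\Gamma_q\to\Gamma_{q^m}$ is trivial over the support of $\bar\beta$. If $e$ is prime then $e\nmid m$ by Lemma~\ref{nofix}, so the whole covering is trivial. In the other case, a cycle in the support has length $k\le n/2$, with $q^k\in\mu_m$. Then $q^k=1$, so the cycle lifts, proving the claim.

The support of $\beta$ is therefore a disjoint union of $m$ copies of the support of $\bar\beta$, with no arrows between them, and $R_\beta$ is Morita equivalent to $R_{\bar\beta}^{\otimes m}$. The crystal is the product of the $m$ crystals, so $D$ corresponds to $(D^{[m]})^{\otimes m}$. Cyclic permutation of the factors is a $\mu_m$-structure. Its trace on $D_{\tilde\bi}=(D^{[m]}_\bi)^{\otimes m}$ is $\dim D^{[m]}_\bi$, as required.

\smallskip\noindent\emph{Case 2: $K$ has characteristic zero.}
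Let $L$ run over the $\mu_m$-stable simple modules of content $\beta$. Write $\bh(L)$ for the extremal word of $L^{[m]}$ with respect to one fixed sequence of letters, and order the $L$ lexicographically as in (K3). Give $L$ the $\mu_m$-structure that Lemma~\ref{normal} attaches to $\bh(L)$; it preserves the grading by (K2). Define matrices $Y$ and $Y'$, with rows indexed by the $L$ and columns by the words $\bi$ of content $\bar\beta$, by
$$Y_{L,\bi}=\sum_kv^k\tr\big(A_\zeta,(L_{\tilde\bi})_k\big),\qquad
Y'_{L,\bi}=\sum_kv^{mk}\dim\big(L^{[m]}_\bi\big)_k .$$
We show that $Y=Y'$. Let $Y_0$ and $Y_0'$ be the square submatrices formed by the columns $\bh(L)$. Let bar be the involution of $\Z[\zeta][v^{\pm1}]$ which inverts $v$ and $\zeta$.

\emph{Step 1: $Y$ is bar-invariant, and $U=Y_0(Y_0')^{-1}$ is a lower unitriangular matrix of bar-invariant Laurent polynomials.}
By (K3), $Y_0$ and $Y'_0$ are lower triangular. If $\bh=\bh(L)$ has exponents $k_u$ then both have the diagonal entry $\prod_u[k_u]_{v^m}!$ in column $\bh$. Every entry of this column, in either matrix, is divisible by the diagonal one. Indeed, a module for a product of nil-Hecke algebras is the tensor product of the span of the staircase monomials in the $y_j$ with the common kernel of the $\psi_j$. The operator $A_\zeta$ respects this factorization and permutes the monomials, with graded trace $\prod_u[k_u]_{v^m}!$ up to a power of $v$. Hence $U$ is unitriangular with Laurent polynomial entries.

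By Schur's lemma, $A_\zeta$ multiplies the invariant form on $L$ given by (K2) by a scalar. This form pairs degree $k$ with degree $-k$, so row $L$ of $Y$ is a scalar multiple of its image under bar. The entry in column $\bh(L)$ shows that this scalar is $1$. As $Y'$ is also bar-invariant, so is $U$.

\emph{Step 2: a trace on $R_\beta$.}
The automorphism $\sigma_\zeta$ of $R_\beta$ sends $e(\ba)$ to $e(\zeta^{-1}\ba)$ and fixes the $y_j$ and $\psi_j$. After identifying equivalent words, it acts on $e(\tilde\bi)R_\beta e(\tilde\bj)$. Let $\Omega_{\bi\bj}$ be its graded trace. We claim that $\Omega_{\bi\bj}$ is the graded dimension of $e(\bi)R_{\bar\beta}e(\bj)$, with $v$ replaced by $v^m$.

By \cite[Theorem~2.5]{KL}, the space $e(\tilde\bi)R_\beta e(\tilde\bj)$ has a basis $\psi_wy^{\mathbf c}e(\tilde\bj)$, where $w\tilde\bj=\tilde\bi$ and $\mathbf c\in\mathbb N^n$. Filter it by the number of crossings of equal letters. In the associated graded space the braid relations hold, the $y_j$ pass through crossings, and double crossings of unlinked letters cancel. So $\sigma_\zeta$ permutes the basis there. The pair $(w,\mathbf c)$ amounts to a choice, for each letter $a$, of a matching of the occurrences of $a$ in $\tilde\bj$ with those in $\tilde\bi$, and of an exponent for each occurrence. It is fixed exactly when these choices depend only on $a^m$. Thus the fixed basis elements correspond to the basis elements of $e(\bi)R_{\bar\beta}e(\bj)$. Degrees are multiplied by $m$ because $\Gamma_q\to\Gamma_{q^m}$ is an $m$-fold covering. This proves the claim.

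\emph{Step 3: comparison.}
The graded composition factors of the bimodule $R_\beta$ are shifts of the $\Hom_K(M',M)$, with $M$ and $M'$ simple. Only the pairs of $\mu_m$-stable modules contribute to the trace of $\sigma_\zeta$. Conjugation by $A_\zeta$ on $\Hom_K(L'_{\tilde\bj},L_{\tilde\bi})$ has graded trace $Y_{L,\bi}\overline{Y_{L',\bj}}=Y_{L,\bi}Y_{L',\bj}$. By (K5), all composition factors have positive shift except for the quotients $R_\beta\to\End_K(M)$. If $M=L$ then $\sigma_\zeta$ acts on this quotient as conjugation by $A_\zeta$. Applying the same reasoning to the graded dimension of $R_{\bar\beta}$, and using Step~2, we obtain
$$Y^TCY=\Omega=(Y')^TC'Y',$$
where $C$ and $C'$ are matrices of power series with $C\equiv C'\equiv I\pmod v$. Restricting to the extremal words gives $U^TCU=C'$.

Factor $C=C_+C_-$ and $C'=C'_+C'_-$, with the first factors upper triangular and the second lower unitriangular. All four factors are congruent to $I$ modulo $v$. Such factorizations are unique, so $C_-U=C'_-$, and hence $U$ is a matrix of power series congruent to $I$ modulo $v$. By Step~1, $U=I$. Therefore $Y_0=Y_0'$ and $C=C'$, so $Y_0^TCY=Y_0^TCY'$. Hence $Y=Y'$, and putting $v=1$ completes the proof.
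\end{proof}

\section{The decomposition numbers of $\HH_{r,p,n}$}

We now combine the two character formulas with Clifford theory. Taking $\mu_p$-invariants is an equivalence from $(\HH_{r,n}\rtimes\mu_p)$-modules to $\HH_{r,p,n}$-modules, and it commutes with modular reduction; see \cite[\S5]{HM1}. Let $\chi$ be the character $\zeta\mapsto\zeta$. Let $M$ be a simple $\HH_{r,n}$-module, over $F$ or $K$, with stabilizer $\mu_{p_M}$ and a $\mu_{p_M}$-structure. Then the simple module induced from $M\otimes\chi^{-i}$ corresponds to
$$M_i=\{\,x\in M\mid A_\zeta x=\zeta^ix\text{ for all }\zeta\in\mu_{p_M}\,\}.$$
For $q\ne1$ we define $S(\blam)_i$ using \eqref{Aspecht}, and $D_j$ using Lemma~\ref{normal}.

Suppose that $q=1$, so that $\Ha_n(1)=K[X_1^{\pm1},\dots,X_n^{\pm1}]\rtimes\Sym_n$. Let $V=(V_a)_{a\in K^\times}$ be a family of $K\Sym_{n_a}$-modules with $\sum_an_a=n$. Let $I(V)$ be the module induced from $\bigotimes_aV_a$, where the $X_j$ belonging to the factor $V_a$ act by the scalar $a$. The simple modules are the $I(V)$ with every $V_a$ simple. The module $S(\blam)$ is $I(V)$, where $V_a$ is the induction product of the Specht modules of the partitions $\lambda^{(s,\eta)}$ with $\eta Q_s=a$, and similarly over $F$. If $V_a$ depends only on $a^m$ then permuting the tensor factors is a $\mu_m$-structure on $I(V)$, and we set $I(V)^{[m]}=I(V')$, where $V'_{a^m}=V_a$. This defines $S(\blam)_i$, $D_j$ and $D^{[m]}$ when $q=1$. Note that $S(\blam)^{[m]}=S(\blam^{[m]})$.

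Now let $q$ be arbitrary. Suppose that $\zeta$ has order $m$, where $m\mid p_D$, and that $M$ has a $\mu_m$-structure. Using composition multiplicities for $\HH_{r,n}\rtimes\mu_m$, define
$$[M:D]_\zeta=\sum_{k\in\Z/m\Z}\zeta^k\,[M:D\otimes\chi^k].$$
This is the trace of $\zeta$ on the multiplicity space of $D$ in the semisimplification of $M$. Like the twining character, it is additive on exact sequences and vanishes on modules induced from a proper subgroup of $\mu_m$.

\begin{prop}\label{twisted}
Suppose that the hypotheses of Theorem~\ref{A} or of Theorem~\ref{B} hold, and that the order $m$ of $\zeta$ divides $p_\blam$ and $p_D$. Then $[S(\blam):D]_\zeta=[S(\blam^{[m]}):D^{[m]}]$.
\end{prop}

\begin{proof}
Suppose that $q\ne1$, so that $q^m\ne1$ by Lemma~\ref{nofix}. A simple $(\HH_{r,n}\rtimes\mu_m)$-module is either induced from a proper subgroup or of the form $D'\otimes\chi^k$, with $m\mid p_{D'}$. By Proposition~\ref{specht} and Theorem~\ref{simples},
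$$\ch S(\blam^{[m]})=\ch_\zeta S(\blam)=\sum_{D'}[S(\blam):D']_\zeta\ch_\zeta D'=\sum_{D'}[S(\blam):D']_\zeta\ch D'^{[m]}.$$
The characters on the right are linearly independent, so the result follows.

If $q=1$, write $S(\blam)=I(V)$ and choose composition series of the $V_a$ which depend only on $a^m$. The composition factors of $I(V)$ are indexed by the choices of one factor from each series, and $\zeta$ permutes these choices. Only the fixed choices contribute to $[I(V):D]_\zeta$, and each one that gives $D$ contributes $1$. The fixed choices index the composition factors of $I(V)^{[m]}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{A} and~\ref{B}]
Let $M$ be a modular reduction of the module $\big(\bigoplus_{\bnu\sim\blam}S^F(\bnu)\big)\otimes\chi^{-i}$, which corresponds to $S(\blam)_i$. Then $[S(\blam)_i:D_j]$ is the multiplicity of $D\otimes\chi^{-j}$ in the restriction of $M$ to $\HH_{r,n}\rtimes\mu_{p_D}$. By orthogonality of characters,
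$$[S(\blam)_i:D_j]=\frac1{p_D}\sum_{\zeta\in\mu_{p_D}}\zeta^j\,[M:D]_\zeta .$$
If $\zeta\notin\mu_{p_\blam}$ then $\zeta$ fixes no summand $S^F(\bnu)$, so $[M:D]_\zeta=0$. Otherwise $[M:D]_\zeta=\zeta^{-i}\sum_{\bnu\sim\blam}[S(\bnu):D]_\zeta$. Applying Proposition~\ref{twisted}, and collecting the $\zeta$ of each order $m$, gives \eqref{star}.
\end{proof}

\section{Counterexamples in positive characteristic}

In this section we prove Theorem~\ref{C}. Integrality in \eqref{star} implies a congruence between the characters of $D$ and $D^{[m]}$. We use representations of affine quivers to construct a simple module of the affine Hecke algebra which violates it, and we then transfer this module to type $G(p,p,n)$.

Let $K$ have characteristic $\ell>0$. By the hypotheses of Theorem~\ref{C} we can write $e=mf$, where $m$ is a prime dividing $p$ and $f\ge2$. Note that $\ell\ne m$. We write $i\in\Z/mf\Z$ for the letter $q^i$ of $\Gamma_q$, and $i\in\Z/f\Z$ for the letter $q^{mi}$ of $\Gamma_{q^m}$. The covering is then reduction modulo $f$.

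\begin{dfn}
An $\Ha_n(q)$-module $M$ is \textbf{congruent} to an $\Ha_{n/m}(q^m)$-module $M'$ if $\langle M,\tilde\bj\rangle\equiv\langle M',\bj\rangle\pmod m$ for all divided words $\bj$.
\end{dfn}

\begin{lem}\label{congruence}
Let $\beta$ be a content whose stabilizer in $\mu_p$ is $\mu_m$. Suppose that the right hand side of \eqref{star} is an integer for all $\blam$ and $D$ of content $\beta$. Then every $\mu_m$-stable simple $\HH_{r,n}$-module $D$ of content $\beta$ is congruent to $D^{[m]}$.
\end{lem}

\begin{proof}
Let $\blam$ and $D$ be $\mu_m$-stable of content $\beta$. Then $p_\blam=p_D=m$, and no other $\bnu\sim\blam$ has content $\beta$. As $c_m(k)\equiv-1\pmod m$, the hypothesis says that
$$[S(\blam):D]\equiv[S(\blam^{[m]}):D^{[m]}]\pmod m.$$
Let $\bj=j_1^{(k_1)}\cdots j_l^{(k_l)}$. Then $\langle S(\blam),\tilde\bj\rangle$ counts the chains of multipartitions from $\emptyset$ to $\blam$ whose $u$th step adds $k_u$ nodes of each residue lying over $j_u$. The group $\mu_m$ permutes these chains with $\langle S(\blam^{[m]}),\bj\rangle$ fixed points, so $S(\blam)$ is congruent to $S(\blam^{[m]})$. Expand both modules into composition factors. The free $\mu_m$-orbits of simple modules contribute multiples of $m$, so
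$$\sum_{D}[S(\blam^{[m]}):D^{[m]}]\Big(\langle D,\tilde\bj\rangle-\langle D^{[m]},\bj\rangle\Big)\equiv0\pmod m$$
for all such $\blam$, where the sum is over the $\mu_m$-stable $D$. The decomposition matrix of $\HH^{[m]}$ is unitriangular~\cite{GL}, and the lemma follows.
\end{proof}

A \textbf{prefix} of a module $L$ is the content of an initial segment of a word occurring in $L$. Let $\Res_\gamma L$ be the sum of the $L_\ba$ for which $\ba$ has an initial segment of content $\gamma$. It is a module for a parabolic subalgebra, and we write $\circ$ for parabolic induction. A prefix $\gamma$ is a \textbf{corner} of $L$ if there is no non-zero content $\nu$ such that $\gamma+\nu$ and $\gamma-\nu$ are both prefixes of $L$. The next lemma is standard; compare \cite{TW}.

\begin{lem}\label{corner}
If $\gamma$ is a corner of a simple module $L$ then $\Res_\gamma L=L'\boxtimes L''$ is simple, and $L$ is the unique simple quotient of $L'\circ L''$.
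\end{lem}

\begin{proof}
Let $L'\boxtimes L''$ be a simple submodule of $\Res_\gamma L$. Then $L$ is a quotient of $L'\circ L''$, whose character is the shuffle product of $\ch L'$ and $\ch L''$. Consider a shuffle with an initial segment of content $\gamma$, and let $\nu$ be the content of the part of this segment coming from $L''$. Then $\gamma\pm\nu$ are prefixes of $L$, so $\nu=0$. Hence $\Res_\gamma(L'\circ L'')=L'\boxtimes L''$. This simple module generates $L'\circ L''$, which gives both claims.
\end{proof}

We now describe the quivers. Let $k\in\{1,m\}$. Orient the line with vertex set $\Z$ by $i-1\to i$ if $f\mid i$, and by $i\to i-1$ otherwise. Let $\Delta_k$ be its quotient by $kf\Z$. The sinks of $\Delta_k$ are the vertices $i\equiv0$ and the sources are the vertices $i\equiv-1$, modulo $f$. We identify contents with dimension vectors, and write $|\gamma|=\sum_i\gamma_i$ and
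$$\partial\gamma=\sum_{i\text{ a source}}\gamma_i-\sum_{i\text{ a sink}}\gamma_i.$$
The \textbf{slope} of $\gamma$ is $\partial\gamma/|\gamma|$. For $a\ge0$ and $\tau\in\Z/k\Z$, let $P(a,\tau)$ be the complex representation of $\Delta_k$ obtained by pushing down the interval representation $[\tau f,(\tau+a)f]$ of the line.

\begin{lem}\label{quiver}
The representation $P(a,\tau)$ is stable, of slope $-1/(af+1)$. For fixed $a$, the $k$ dimension vectors of the $P(a,\tau)$ are linearly independent. Moreover,
$$\dim\Ext^1\big(P(a,\tau),P(a',\tau')\big)=\#\{\,j\mid 0<j<a-a'\text{ and }\tau+j\equiv\tau'\bmod k\,\}.$$
\end{lem}

\begin{proof}
All arrows act injectively on $P(a,\tau)$. Identify the sum of its source spaces with the polynomials in $z$ of degree less than $a$, and the sum of its sink spaces with those of degree at most $a$, so that the two paths from sources to sinks act by $1$ and $z$. Since $\dim(U+zU)>\dim U$ for $U\ne0$, every non-zero subrepresentation has $\partial\le-1$. This proves stability. The linear form $\gamma_{\tau'f}-\gamma_{\tau'f-1}$ takes the value $\delta_{\tau\tau'}$ on $P(a,\tau)$, which gives independence.

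Finally, let $I$ and $I'$ be intervals of the line whose endpoints are sinks. Then $\Hom(I,I')$ is one dimensional if $I\subseteq I'$ and is zero otherwise. The Euler form now shows that $\Ext^1(I,I')$ is one dimensional if $I'$ lies in the interior of $I$, and is zero otherwise. Summing over the translates of $I'$ by $kf\Z$ gives the formula.
\end{proof}

Fix integers $a_1>\dots>a_N\ge0$ and $d_1,\dots,d_N\ge1$ such that
\begin{equation}\label{balance}
\sum_{u=1}^{N-1}(a_u-a_{u+1}-1)\,d_{u+1}=\sum_{u=1}^Nd_u .
\end{equation}
Let $h_d(z,z')=\sum_{i=0}^dz^iz'^{\,d-i}$. Define $E_k$ to be the coefficient of $\prod_{u,\tau}z_{u,\tau}^{d_u}$ in
\begin{equation}\label{euler}
\prod_{u=1}^{N-1}\ \prod_{\tau\in\Z/k\Z}\ \prod_{0<j<a_u-a_{u+1}}h_{d_{u+1}}(z_{u,\tau},z_{u+1,\tau+j}).
\end{equation}

\begin{lem}\label{numbers}
The integers $N$, $a_u$ and $d_u$ can be chosen so that $\ell$ divides exactly one of $E_1$ and $E_m$.
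\end{lem}

\begin{proof}
If $\ell<m$, take $(a_1,a_2)=(m+1,0)$ and $(d_1,d_2)=(m-1,1)$. Then \eqref{euler} is $(z_1+z_2)^m$ if $k=1$, and $\prod_{\tau,\tau'}(z_{1,\tau}+z_{2,\tau'})$ if $k=m$. So $E_1=m$ and $E_m=m!$.

If $\ell>m$, let $b+1$ be the least positive integer with $(b+1)^m\not\equiv b+1\pmod\ell$, and put $c=\ell-1$. Then $1\le b<c$. Take
$$(a_1,a_2,a_3)=(6,3,0)\qquad\text{and}\qquad(d_1,d_2,d_3)=(2b+c,\,b+c,\,b).$$
Extracting from \eqref{euler} the required powers of the $z_{1,\tau}$ and $z_{3,\tau}$ leaves
$$\prod_\tau h_b(z_{2,\tau},z_{2,\tau+1})\,h_c(z_{2,\tau},z_{2,\tau+1}).$$
To obtain $\prod_\tau z_{2,\tau}^{b+c}$ we must take the same term of $h_bh_c$ for every $\tau$. The coefficients of $h_bh_c$ are $1,2,\dots,b+1,\dots,b+1,\dots,2,1$, so
$$E_k=2(1^k+\dots+b^k)+(c-b+1)(b+1)^k.$$
Thus $E_1=(b+1)\ell$, whereas $E_m-E_1\equiv-b\big((b+1)^m-(b+1)\big)\not\equiv0\pmod\ell$.
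\end{proof}

Fix such a choice. Let $W_{u,\tau}$ be complex vector spaces of dimension $d_u+1$, and put
$$Z_u=\bigoplus_{\tau\in\Z/k\Z}P(a_u,\tau)\otimes W_{u,\tau},\qquad Z=Z_1\oplus\dots\oplus Z_N,\qquad Z_{\le u}=Z_1\oplus\dots\oplus Z_u.$$
By Lemma~\ref{quiver}, the $Z_{\le u}$ form the Harder--Narasimhan filtration of $Z$. Plot each dimension vector $\gamma$ at the point $(|\gamma|,\partial\gamma)$. The $Z_{\le u}$ give the vertices of a concave polygon $\Pi_k$, with $\Pi_m=m\Pi_1$, and every subrepresentation of $Z$ lies on or below $\Pi_k$. Since the $P(a_u,\tau)$ are stable and pairwise non-isomorphic, the subrepresentations on the $u$th edge are exactly those of the form
\begin{equation}\label{subs}
Z_{\le u-1}\oplus\bigoplus_\tau P(a_u,\tau)\otimes U_{u,\tau},\qquad\text{where }U_{u,\tau}\subseteq W_{u,\tau}.
\end{equation}
Call a module \textbf{bounded} if it has content $\dim Z$ and all of its prefixes lie on or below $\Pi_k$.

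For a dimension vector $\gamma$ of $\Delta_1$ put $\omega(\gamma)=0^{(\gamma_0)}1^{(\gamma_1)}\cdots(f-1)^{(\gamma_{f-1})}$. Let $\rho_u=(a_u+1,a_u,\dots,a_u)$, and define the divided words
\begin{align*}
\bh_1&=\omega\big((d_1+1)\rho_1\big)\cdots\omega\big((d_N+1)\rho_N\big),\\
\bg_1&=\omega(d_1\rho_1)\,\omega(\rho_1+d_2\rho_2)\cdots\omega(\rho_{N-1}+d_N\rho_N)\,\omega(\rho_N).
\end{align*}
Let $\bh_m$ and $\bg_m$ be their lifts. In what follows, the Hecke parameter is $q^m$ if $k=1$ and $q$ if $k=m$.

\begin{prop}\label{geometry}
There is a bounded simple module $L^{(k)}$ such that $\langle L^{(k)},\bh_k\rangle=1$ and
$$\langle L^{(k)},\bg_k\rangle=\begin{cases}1,&\text{if }\ell\nmid E_k,\\0,&\text{if }\ell\mid E_k.\end{cases}$$
\end{prop}

\begin{proof}
Let $\Rep$ be the space of representations of $\Delta_k$ of dimension vector $\dim Z$, let $G$ be the base change group, and let $O$ be the orbit of $Z$. For a divided word $\bj$, let $\pi_\bj\colon\widetilde F_\bj\to\Rep$ be Lusztig's proper map from the smooth variety of representations with a flag of subrepresentations of type $\bj$. The first letter of $\bj$ describes the smallest subrepresentation. Put $F_\bj=\pi_\bj^{-1}(Z)$, and let
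$$\mathcal A=\bigoplus_{\bi,\bj}H^G_*(\widetilde F_\bi\times_{\Rep}\widetilde F_\bj;K)$$
be the convolution algebra, where the sum is over all pairs of divided words.

The part of $\mathcal A$ indexed by ordinary words is the quiver Hecke algebra of $\Delta_k$ over $K$. This is proved in \cite{VV} in characteristic zero, and in \cite[\S2]{Maksimau} over any field and for any quiver without loops. Reorienting a quiver only changes the $\psi_je(\ba)$ by signs, so this is the algebra in (K1). If $\bj'$ is the word underlying a divided word $\bj$ with exponents $k_u$, then $\widetilde F_{\bj'}\to\widetilde F_\bj$ is a flag bundle, so $\pi_{\bj'*}K$ is a direct sum of $\prod_uk_u!$ shifts of $\pi_{\bj*}K$. Hence a graded simple $\mathcal A$-module $L$ gives a simple module of the affine Hecke algebra, with $\langle L,\bj\rangle=\dim1_\bj L$.

\emph{The fibres.} The words $\omega(\gamma)$ and their lifts list the head of each arrow before its tail, so a representation of the right dimension has exactly one flag of such a type. We may therefore regard flags of type $\bh=\bh_k$ or $\bg=\bg_k$ as having one step for each factor $\omega$. All of these steps lie on $\Pi_k$. By \eqref{subs} and Lemma~\ref{quiver}, $F_\bh$ is a point, and $F_\bg=\prod_{u,\tau}\mathbb P^{d_u}$ is the variety of families of hyperplanes $U_{u,\tau}\subset W_{u,\tau}$.

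In both cases $\prod GL(W_{u,\tau})$ is transitive on the fibre, so the preimage of $O$ is a single $G$-orbit. Each flag splits, say with successive quotients $Z'_0,Z'_1,\dots$. The normal space to the orbit is the quotient of the space of representations preserving the flag by the tangent space to the orbit of the parabolic subgroup. By the standard complex computing $\Ext^1$, this is $\bigoplus_{u\ge u'}\Ext^1(Z'_u,Z'_{u'})$. For $\bh$ it is zero, by Lemma~\ref{quiver}. For $\bg$ we have
$$Z'_u=\bigoplus_\tau P(a_u,\tau)\otimes(W_{u,\tau}/U_{u,\tau})\ \oplus\ \bigoplus_\tau P(a_{u+1},\tau)\otimes U_{u+1,\tau},$$
for $0\le u\le N$, where undefined terms are omitted. So the normal bundle along $F_\bg$ is
$$\mathcal N=\bigoplus_{u=1}^{N-1}\bigoplus_\tau\bigoplus_{0<j<a_u-a_{u+1}}\Hom(W_{u,\tau}/U_{u,\tau},\,U_{u+1,\tau+j}).$$
Put $z_{u,\tau}=c_1(W_{u,\tau}/U_{u,\tau})$. The Euler class of $\mathcal N$ is \eqref{euler}, up to sign. By \eqref{balance} it has top degree, and its integral is $\pm E_k$.

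\emph{The module.} Let $B$ be a small ball transversal to $O$ at $Z$, with $B\cap\overline O=\{Z\}$. Each $\pi_\bj^{-1}(B)$ is a manifold. Restricting to $B$ and convolving, $\mathcal A$ acts on $\bigoplus_\bj H_*(F_\bj;K)$; see \cite[\S2.7, \S8.5]{CG}. The intersection form, computed in these manifolds, is invariant: the adjoint of a class in $\mathcal A$ is its transpose. On $H_*(F_\bg;K)\cong H^*(F_\bg;K)$ the form is $(x,y)\mapsto\int xy\,e(\mathcal N)$. Thus it has rank $0$ if $\ell\mid E_k$. Otherwise it has rank $1$, and $[F_\bg]$ is not isotropic.

As $\pi_\bh^{-1}(O)$ is open, and hence dense, in $\widetilde F_\bh$, the manifold $\pi_\bh^{-1}(B)$ is the point $F_\bh$. Its class $x_0$ satisfies $(x_0,x_0)=1$. Let $L^{(k)}$ be the quotient of $\mathcal Ax_0$ by the radical of the form restricted to $\mathcal Ax_0$. A proper submodule of $\mathcal Ax_0$ is killed by $1_\bh$, so it is orthogonal to $x_0$ and lies in the radical. Therefore $L^{(k)}$ is a graded simple module, with $\langle L^{(k)},\bh\rangle=1$. If $\bj$ occurs in $L^{(k)}$ then $F_\bj\ne\emptyset$, so $L^{(k)}$ is bounded.

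Finally, take the closure of the part of $\widetilde F_\bg\times_{\Rep}\widetilde F_\bh$ lying over $O$. Its fundamental class restricts over $B$ to $[F_\bg\times F_\bh]$, so it sends $x_0$ to $[F_\bg]$. Hence $[F_\bg]\in\mathcal Ax_0$, and $\langle L^{(k)},\bg\rangle$ is the rank computed above.
\end{proof}

Let $C_u$ be a simple module in which the $u$th factor of $\bh_k$ occurs. In this factor all occurrences of each letter are adjacent, so it is an extremal word of $C_u$, and $C_u$ is unique by (K3).

\begin{lem}\label{bad}
The module $L^{(k)}$ is the only bounded simple module in which $\bh_k$ occurs, and it is a quotient of $C_1\circ\dots\circ C_N$. The module $L^{(m)}$ is $\mu_m$-stable, and it is not congruent to any simple module.
\end{lem}

\begin{proof}
Let $L$ be a bounded simple module in which $\bh_k$ occurs. The slopes of $\Pi_k$ decrease strictly, so $\dim Z_1$ is a corner of $L$. By Lemma~\ref{corner}, $L$ is the unique simple quotient of $C_1\circ L''$, where $L''$ satisfies the same hypotheses for $Z_2\oplus\dots\oplus Z_N$. The first sentence follows by induction on $N$. This characterization is invariant under $\mu_m$, so $L^{(m)}$ is stable.

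Suppose that $L^{(m)}$ is congruent to a simple module $L$. Then $\bh_1$ occurs in $L$. If $L$ is not bounded then some extreme point $\gamma$ of the convex hull of its prefixes lies above $\Pi_1$. This is a corner, so $\Res_\gamma L=L'\boxtimes L''$ is simple. Concatenating extremal words of $L'$ and $L''$ gives a divided word $\bj$ with $\langle L,\bj\rangle=1$. Then $\tilde\bj$ occurs in $L^{(m)}$ and has an initial segment lying above $\Pi_m$, which is impossible. So $L$ is bounded, and $L=L^{(1)}$. But by Lemma~\ref{numbers} and Proposition~\ref{geometry}, one of $\langle L^{(m)},\bg_m\rangle$ and $\langle L^{(1)},\bg_1\rangle$ is $0$ and the other is $1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{C}]
Take an abacus with $f$ runners and $H$ beads, at the positions $0,f,\dots,(H-1)f$, where $H$ is large. It represents an $f$-core $\xi$. Rescaling $T_0$, we may assume that $Q_1=q^{H-1}$. Then moving a bead from position $x$ to $x+1$ adds a node of residue $x\in\Z/f\Z$.

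Choose $N$ disjoint groups of consecutive beads, the $u$th of size $(d_u+1)(a_u+1)$. Move every bead of the $u$th group forward one step. Then move its first $(d_u+1)a_u$ beads forward together, one step at a time, a further $f-1$ steps. They land on positions vacated by other beads of the same group. These moves add nodes with residue sequence $\omega((d_u+1)\rho_u)$, and the moves for different groups can be interleaved arbitrarily. Let $\lambda$ be the resulting partition. Let $\bxi$ and $\blam$ be the $p$-multipartitions with $\xi$, respectively $\lambda$, in the components $\eta\in\mu_m$, and with all other components empty. Put $n=m|\lambda|$. Write $\theta$, $\bar\theta$, $\beta$ and $\bar\beta$ for the contents of $\bxi$, $\xi$, $\blam$ and $\lambda$.

The number of addable $i$-nodes of $\lambda$ minus the number of removable $i$-nodes differs from $-(\bar\beta,\alpha_i)$ by at most $1$. It tends to infinity with $H$ if $i=0$, and it is bounded above if $i\ne0$. So for large $H$ no non-trivial rotation fixes $\bar\beta$. An element of $\mu_p$ which fixes $\beta$ must be a power of $q$, so the stabilizer of $\beta$ is $\mu_m$. By Lemma~\ref{congruence}, it remains to find a $\mu_m$-stable composition factor $D$ of $S(\blam)$ which is not congruent to $D^{[m]}$.

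The composition factors of $S(\blam)$ lie in $B(\Lambda)$, where $\Lambda=\sum_{\tau\in\Z/m\Z}\Lambda_{H-1+\tau f}$. Let $\bar\Lambda=\Lambda_{H-1}$. As $\xi$ is a core, $\bar\Lambda-\bar\theta$ is in the Weyl group orbit of $\bar\Lambda$. Lifting each simple reflection to a product of $m$ commuting reflections shows that $\Lambda-\theta$ is in the orbit of $\Lambda$. Such a weight has multiplicity one and is not the midpoint of two other weights. By (K4), $B(\Lambda)$ contains a unique simple module $J$ of content $\theta$, and $\theta$ is a corner of every module in $B(\Lambda)$ of which it is a prefix. The same holds for $B(\bar\Lambda)$, $J^{[m]}$ and $\bar\theta$.

The skew shape $\blam/\bxi$ is the union of $N$ independent pieces, one for each group of beads. The seminormal form and modular reduction attach a module $M_u$ to the $u$th piece. The $u$th factor of $\bh_m$ occurs in $M_u$, so $C_u$ is a composition factor of $M_u$. By Lemma~\ref{bad}, $L^{(m)}$ is a composition factor of $M_1\circ\dots\circ M_N$, and this module has the character of the skew shape $\blam/\bxi$. Hence $J\boxtimes L^{(m)}$ is a composition factor of $\Res_\theta S(\blam)$. By Lemma~\ref{corner}, $S(\blam)$ has a composition factor $D$ with $\Res_\theta D=J\boxtimes L^{(m)}$. It is the unique simple quotient of $J\circ L^{(m)}$, so it is $\mu_m$-stable.

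Suppose that $D$ is congruent to $D^{[m]}$. Let $\bk$ be an extremal word of $J^{[m]}$, so that $\langle J,\tilde\bk\rangle=\langle J^{[m]},\bk\rangle=1$. Then $\bk\bh_1$ occurs in $D^{[m]}$, and $D^{[m]}\in B(\bar\Lambda)$ by Proposition~\ref{crystal}. Therefore $\Res_{\bar\theta}D^{[m]}=J^{[m]}\boxtimes L$ for some simple module $L$. For every divided word $\bj$,
$$\langle L^{(m)},\tilde\bj\rangle=\langle D,\tilde\bk\,\tilde\bj\rangle\equiv\langle D^{[m]},\bk\bj\rangle=\langle L,\bj\rangle\pmod m.$$
This contradicts Lemma~\ref{bad}, and the theorem follows.
\end{proof}

\end{document}
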